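\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bn}{\mathbf n}
\newcommand{\dx}{\,d^{\times}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[An asymptotic formula for a $GL_3$ restriction norm]{An asymptotic formula for the $L^2$ restriction norm of a $GL_3$ Maass form}
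\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}
How much of a highly excited eigenfunction is seen by a submanifold? On a general compact manifold the $L^2$ norm of the restriction can grow like a power of the eigenvalue \cite{BGT}. Maass forms are expected to be spread out far more evenly, and for certain special submanifolds this expectation amounts to a mean value estimate for $L$-functions \cite{Sarnak}. The basic example is the imaginary axis on the modular surface. There Ghosh, Reznikov and Sarnak \cite{GRS} proved the bound $\lambda^{\epsilon}$, and noted that a quantitative form of QUE would give an asymptotic formula of size $\log\lambda$. Young \cite{Young} conjectured equidistribution on compact segments, which is known under the Lindel\"of hypothesis (see \cite{SZ}).

The first sharp bound in higher rank is due to Li and Young \cite{LY}. Let $F$ be a Hecke-Maass cusp form for $SL_3(\mz)$, with Laplace eigenvalue $\lambda_F$ and Fourier coefficients $A_F(1,1)\lambda(l,m)$. Suppose that $F$ has norm $1$ for the measure $d^*z=dx_{12}dx_{13}dx_{23}\,dy_1dy_2/(y_1y_2)^3$ on $SL_3(\mz)\backslash\mathcal H^3$. Put
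\begin{equation}\label{eq:N}
N(F)=\int_0^\infty\int_{SL_2(\mz)\backslash\mathcal H^2}\Big|F\begin{pmatrix}z_2y_1&\\&1\end{pmatrix}\Big|^2\frac{dx_2dy_2}{y_2^2}\frac{dy_1}{y_1},\qquad z_2=y_2^{-1/2}\begin{pmatrix}y_2&x_2\\&1\end{pmatrix}.
\end{equation}
They proved that $N(F)\ll\lambda_F^{\epsilon}|A_F(1,1)|^2$ for tempered $F$. Li, Liu and Young \cite{LLY} obtained a matching lower bound, up to $\lambda_F^\epsilon$, under a spacing condition. They also conjectured \cite[Conjecture 1.3]{LLY}, in every rank, that
\begin{equation}\label{eq:conj}
N(F)=C(\alpha)\log\lambda_F+o(\log\lambda_F),
\end{equation}
where $C(\alpha)\asymp1$ is a function of the Langlands parameters. They left open whether $C(\alpha)$ tends to a constant.

In this paper we find an asymptotic formula for \eqref{eq:N}. Given $\kappa>0$, call $F$ \emph{$\kappa$-generic} if its Langlands parameters $i\alpha_1,i\alpha_2,i\alpha_3$ are purely imaginary and
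\[
\alpha_1-\alpha_2\ge\kappa T,\qquad \alpha_2-\alpha_3\ge\kappa T,\qquad\text{where } T=\alpha_1-\alpha_3\asymp\lambda_F^{1/2}.
\]
Every symmetric-square lift is $\frac12$-generic, and the proportion of all forms that are $\kappa$-generic tends to $1$ as $\kappa\to0$. With $\Gamma_{\mr}(s)=\pi^{-s/2}\Gamma(s/2)$, set
\[
\Xi(s)=s(s-1)L(s,F\times\overline F)\prod_{j,k=1}^3\Gamma_\mr(s+i\alpha_j-i\alpha_k),
\]
\begin{equation}\label{eq:Ldef}
\LL=\LL(F)=\frac{\Xi'}{\Xi}(1)=\frac32\log\lambda_F+\frac{L'}{L}(1,\Ad F)+O_\kappa(1).
\end{equation}

\begin{mytheo}\label{thm:main}
Let $\kappa,\eta>0$ and $C_0=32\pi/(3\zeta(3))$. If $F$ is $\kappa$-generic and $\lambda_F$ is large enough in terms of $\kappa$ and $\eta$, then
\begin{equation}\label{eq:main}
(C_0-\eta)\LL(F)\le N(F)\le(C_0+\eta)\LL(F)+O_{\kappa,\eta}(|A_F(1,1)|^2).
\end{equation}
Moreover,
\begin{equation}\label{eq:asymp}
N(F)\sim C_0\LL(F)
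\end{equation}
along every sequence of $\kappa$-generic forms for which $\sum_{p\le T}|\lambda(1,p)|^2/p\to\infty$.
\end{mytheo}

Remarks. No unproved hypothesis is used. One always has $\LL(F)\gg\log\lambda_F$ (Lemma \ref{lemma:mass}), and a Landau-Siegel zero, if present, is accounted for by the main term.

The condition for \eqref{eq:asymp} only excludes forms whose Hecke eigenvalues are nearly zero at almost all small primes. By the equidistribution of Satake parameters at finitely many primes \cite{MT}, it holds on a set of forms of density one. We cannot show that it holds for all forms, and this is the reason for the last term in \eqref{eq:main}. We do not treat parameters near the walls, or higher rank.

A weak zero-free region turns \eqref{eq:asymp} into a formula of the shape \eqref{eq:conj}, with a coefficient that does not depend on $\alpha$.

\begin{mycoro}\label{coro:GRH}
Fix $\kappa,r>0$. As $\lambda_F\to\infty$ through $\kappa$-generic forms for which $L(s,F\times\overline F)$ has no zero in $|s-1|<r$, we have
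\begin{equation}\label{eq:log}
N(F)\sim\frac{16\pi}{\zeta(3)}\log\lambda_F.
\end{equation}
In particular, the Riemann hypothesis for $L(s,F\times\overline F)$ implies \eqref{eq:log} for $\kappa$-generic forms.
\end{mycoro}

\begin{mycoro}\label{coro:sym}
Let $\delta>0$. Unconditionally, \eqref{eq:log} holds for the symmetric-square lifts of the Hecke-Maass cusp forms $f$ for $SL_2(\mz)$, outside a set containing $O_\delta(X^{1+\delta})$ of the $\asymp X^2$ forms with spectral parameter $t_f\le X$.
\end{mycoro}

The paper is arranged as follows. Section \ref{section:background} collects standard facts. In Section \ref{section:RS} we show that $\LL$ measures the mass of $F$ in the cusp. Spectrally, $N(F)$ is a second moment of $GL_3\times GL_2$ $L$-functions over a rectangle of $GL_2$ parameters, and Section \ref{section:reduction} reduces Theorem \ref{thm:main} to one statement about the boundary of the rectangle and one about its interior. Section \ref{section:tools} provides a tool for each.

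Near the boundary the conductor drops, and a bound of convexity strength is as large as the main term. We prove a large sieve inequality with no loss of logarithms in Section \ref{section:sieve}, and gain a factor tending to infinity from the Hecke relations in Section \ref{section:boundary}. In the interior (Section \ref{section:interior}) we show that the terms of a Fourier expansion of $F$ stay orthogonal after restriction, apart from an obvious symmetry. Most pairs of terms are separated in phase space, but some are not. Such cross terms are familiar from quantum ergodic restriction \cite{TZ}, where they are handled by averaging over eigenfunctions. For an individual form we remove them with an uncertainty principle for arithmetic progressions, Lemma \ref{lemma:uncertainty}.

Several ideas are borrowed. Bounding a spectral sum by thickening a period goes back to Bernstein and Reznikov \cite{BR}. Our test vectors are modelled on those of \cite{JN}, \cite{NV} and \cite{Nelson}, and the last of these also uses the center of the enveloping algebra to control derivatives in the Kirillov model. Lemma \ref{lemma:lattice} is a relative of Blomer's pointwise bound for Eisenstein series \cite{Blomer}. The use of the Hecke relations is in the spirit of Elliott's dual Tur\'an-Kubilius inequality and of Soundararajan's weak subconvexity \cite{Sound}. The proof of Lemma \ref{lemma:uncertainty} is a form of van der Corput differencing.

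\section{Background on automorphic forms}\label{section:background}
From now on $F$ is $\kappa$-generic, $T$ is large, and implied constants may depend on $\kappa$. The symbol $o(\cdot)$ refers to a sequence of forms with $T\to\infty$. We reserve the letter $\varepsilon$ for
\[
\varepsilon=1/\log T.
\]
Both signs for the $\alpha_j$ occur in the literature. Ours is such that $L(s,F)=\sum\lambda(1,m)m^{-s}$ has gamma factor $\prod_j\Gamma_\mr(s+i\alpha_j)$.

Let $G=PGL_3(\mr)\cong SL_3(\mr)$ and $\Gamma=SL_3(\mz)$. Embed $H=GL_2^+(\mr)$ in the upper left corner, and put $[H]=SL_2(\mz)\backslash H$ and $\cX=H/SO(2)$, with measures as in \eqref{eq:N}. Thus $N(F)=\int_{[H]}|F|^2$. For a column $x\in\mr^2$ let $\bn(x)=\left(\begin{smallmatrix}I_2&x\\&1\end{smallmatrix}\right)$. Let $P=\bn(\mr^2)H$, $\Gamma_P=\Gamma\cap P$ and $[P]=\Gamma_P\backslash P$. Integrals over $[P]$ are taken with respect to $dx\,dh$ in the coordinates $\bn(x)h$; the left Haar measure is $dx\,dh/\det h$. By multiplicity one,
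\begin{equation}\label{eq:dual}
|F({}^tg^{-1})|=|F(g)|.
\end{equation}

Let $\Pi$ be the space of smooth vectors in the representation of $G$ generated by $F$, and let $N$ be the upper unipotent subgroup of $GL_2$. Each $\varphi\in\Pi$ has an expansion (see \cite{Goldfeld}, \cite{JS})
\begin{equation}\label{eq:Fourier}
\varphi(g)=\sum_{\gamma\in N(\mz)\backslash SL_2(\mz)}\sum_{l\ge1}\sum_{m\ne0}\frac{\lambda(l,|m|)}{l|m|}W(\diag(lm,l,1)\gamma g).
\end{equation}
Define
\[
a(n)=\sum_{l^2m=n}|\lambda(l,m)|^2,\qquad \mathcal R(s)=\sum_{n\ge1}\frac{a(n)}{n^s}=\frac{L(s,F\times\overline F)}{\zeta(3s)},\qquad \cS=\mathcal R(1+\varepsilon)\ge1,
\]
and let $r_F$ be the residue of $\mathcal R$ at $s=1$. Parseval's formula and unfolding give, for $\phi\ge0$ and a suitable invariant measure,
\begin{equation}\label{eq:Parseval}
\int_{[P]}|\varphi|^2\phi(\det h)=\sum_{n\geq1}\frac{a(n)}n\int_{N(\mr)\backslash GL_2(\mr)}|W(h)|^2\phi\Big(\frac{|\det h|}n\Big)dh.
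\end{equation}
Let $\|W\|$ be the norm on $N(\mr)\backslash GL_2(\mr)$. By Rankin-Selberg theory (\cite{JS} and \cite[Proposition 4.1]{LY}),
\begin{equation}\label{eq:norms}
\|\varphi\|^2\asymp r_F\|W\|^2,\qquad r_F|A_F(1,1)|^2\asymp1.
\end{equation}

The restriction of $W$ to $GL_2(\mr)$ is the Kirillov function of $\varphi$. Every smooth function that transforms correctly under $N(\mr)$ and has compact support modulo $N(\mr)$ is the Kirillov function of some $\varphi\in\Pi$ \cite[Proposition 5]{Jacquet}. We write $W(D,c,d)$ for its value at $\left(\begin{smallmatrix}D/d&0\\c&d\end{smallmatrix}\right)$. With $\iota=2\pi i$, direct differentiation shows that the matrix units act by
\begin{equation}\label{eq:action}
\begin{aligned}
E_{11}&=D\partial_D+c\partial_c,& E_{12}&=c\partial_d+\iota Dd^{-2},& E_{13}&=\iota c,\\
E_{21}&=d\partial_c,& E_{22}&=D\partial_D+d\partial_d,& E_{23}&=\iota d,
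\end{aligned}
\end{equation}
and $E_{33}=-E_{11}-E_{22}$. Since $d^2E_{12}-c^2E_{21}+cd(E_{11}-E_{22})=\iota D$, multiplication by $D$ is induced by an element of degree $3$ of the enveloping algebra. The Capelli determinant is central \cite{HU}, and on $\Pi$ we have
\begin{equation}\label{eq:Capelli}
\det\begin{pmatrix}E_{11}-1-x&E_{12}&E_{13}\\E_{21}&E_{22}-x&E_{23}\\E_{31}&E_{32}&E_{33}+1-x\end{pmatrix}=\mathcal P(x):=\prod_{j=1}^3(i\alpha_j-x),
\end{equation}
where the factors in each term of the determinant are ordered by rows.

We turn to $GL_2$. Let $u$ be an even Hecke-Maass cusp form of norm $1$ for $SL_2(\mz)$, or an Eisenstein series $E(\cdot,\frac12+i\tau)$. Denote its spectral parameter by $\tau\ge0$, its Hecke eigenvalues by $\lambda_u(m)$, and its first Fourier coefficient by $\rho_u(1)$. For $t\in\mr$ let $\pi$ be the representation generated by $u(h)\det(h)^{it}$. It has parameters $\beta=(t+\tau,t-\tau)$. We write $\int\cdots d\pi$ for the integral over $t$ of the spectral sum and integral over $u$, with the harmonic weight $|\rho_u(1)|^2/\cosh(\pi\tau)$. The measure of $\{|\beta|\le B\}$ is polynomially bounded in $B$.

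The nonconstant Fourier terms of $\psi\in\pi$ are $\lambda_u(|m|)|m|^{-1/2-it}W_\psi(\diag(m,1)h)$. The map $\psi\mapsto W_\psi(\diag(y,1))$ realizes $\pi$ unitarily on $L^2(\mr^\times,d^\times y)$, where
\begin{equation}\label{eq:GL2action}
E_{22}=i(\beta_1+\beta_2)-y\partial_y,\qquad E_{21}=-\frac1{\iota y}(y\partial_y-\tfrac12-i\beta_1)(y\partial_y-\tfrac12-i\beta_2).
\end{equation}
Let $\psi$ run over an orthonormal basis for this norm. The harmonic weight is a constant multiple of the squared norm of $u$ in this model, so the spectral theorem gives
\begin{equation}\label{eq:Bessel}
\int\sum_{\psi}|\langle f,\psi\rangle|^2d\pi\ll\int_{[H]}|f|^2\qquad(f\in C_c([H])).
\end{equation}
Finally, the Satake parameters of $F$ at $p$ are at most $p^{5/14}$ in absolute value, and $|\lambda_u(p)|\le2p^{1/4}$ \cite[Appendix 2]{Kim}.

\section{The Rankin-Selberg $L$-function and the mass in the cusp}\label{section:RS}
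To $g\in SL_3(\mr)$ we attach the lattice of rows $\Lambda=\mz^3g$ and its dual $\Lambda^*=g^{-1}\mz^3$. Let $\hgt(g)\gg1$ be the maximum of $|v|^{-3}$ over the nonzero vectors of $\Lambda$ and $\Lambda^*$.

\begin{mylemma}\label{lemma:height}
Fix $A>0$. Suppose that $\varphi\in\Pi$ has norm at most $B$, and that its derivatives of order at most $3$ have norm at most $BT^A$. If $b\in SL_3(\mr)$ has entries $O(T^A)$, then
\[
\int_{[P]}|\varphi|^2(\det h)^\varepsilon+\int_{\Gamma\backslash G}|\varphi(g)|^2\hgt(gb)\,dg\ll_AB^2\cS/r_F.
\]
\end{mylemma}
\begin{proof}
By \eqref{eq:Parseval}, the first integral is $\cS\int|W|^2|D|^\varepsilon$. We have $|D|^\varepsilon\ll_A1+T^{-2A}D^2$, and $DW$ is the Kirillov function of a third order derivative of $\varphi$. So the first bound follows from \eqref{eq:norms}.

For the second we may take $b=1$, after translating $\varphi$ and increasing $A$. The maximum of $|v|^{-3}$ over $\Lambda$ is $\ll\sum|v|^{-3(1+\varepsilon)}$, summed over primitive $v\in\Lambda$. The integral of $|\varphi|^2$ against this Eisenstein series unfolds to an average of the first integral over the $SO(3)$-translates of $\varphi$. For $\Lambda^*$ we apply the same argument to $\varphi({}^tg^{-1})$. This lies in the dual representation, which has the same coefficients $a(n)$.
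\end{proof}

Put $\Phi(h)=\int_{(\mr/\mz)^2}|F(\bn(x)h)|^2dx$, and define $\rho\geq0$ by
\[
\int_{[H]}\Phi(h)\phi(\det h)\,dh=\int_0^\infty\rho(X)\phi(X)\dx X.
\]
For primitive $v\in\Lambda$, let $\Lambda_v$ be the projection of $|v|^{-1}\Lambda$ orthogonal to $v$. It is a plane lattice of covolume $|v|^{-3}$. If $\Psi\ge0$ is a function on isometry classes of plane lattices, then unfolding gives
\begin{equation}\label{eq:unfold}
\int_{[H]}\Phi(h)\Psi(\mz^2h)\,dh=2\int_{\Gamma\backslash\mathcal H^3}|F|^2\sum_{v\in\Lambda\text{ primitive}}|v|^{-3}\Psi(\Lambda_v)\,d^*z.
\end{equation}
Here $d^*z=dx\,dh/\det h$. The factor $2$ arises because $-I_2$ acts trivially on $\cX$ but sends $x$ to $-x$.

\begin{mylemma}\label{lemma:mass}
We have $\LL\asymp\cS/r_F$ and $\LL\gg\log T$. Furthermore,
\begin{equation}\label{eq:mass}
\int_1^\infty\rho(X)\dx X=\tfrac14C_0\LL+O(\LL^{1/2}).
\end{equation}
\end{mylemma}
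\begin{proof}
For $1<\sigma\le2$, Hadamard's factorization and Stirling's formula give
\begin{equation}\label{eq:Hadamard}
\sum_{\Xi(s_0)=0}\mathrm{Re}\frac1{\sigma-s_0}=\frac{\Xi'}\Xi(\sigma)=\frac1{\sigma-1}+\frac{L'}L(\sigma,F\times\overline F)+3\log T+O(1).
\end{equation}
At $\sigma=2$ this shows $\sum(1+|\mathrm{Im}\,s_0|^2)^{-1}\gg\log T$. All terms on the left of \eqref{eq:Hadamard} are nonnegative, and those with $\mathrm{Re}\,s_0\le\frac12$ are $\gg(1+|\mathrm{Im}\,s_0|^2)^{-1}$. By the symmetry of the zeros, there is a $c_1>0$ with
\begin{equation}\label{eq:zeros}
\frac{\Xi'}\Xi(\sigma)\ge c_1\log T\qquad(1\le\sigma\le2).
\end{equation}
In particular $\LL\gg\log T$.

Write $Z=\cS/r_F$ and $c_0=C_0/4$. By Lemma \ref{lemma:height}, $Z\gg1$. If $\Lambda$ has successive minima $m_1\le m_2\le m_3$, then for all $r>0$ it has $\frac{4\pi}3r^3+O(r^2m_3+r/m_1)$ nonzero vectors of length at most $r$. Both $m_3$ and $1/m_1$ are $\ll\hgt^{1/3}$. By M\"obius inversion, the number of primitive ones is $\frac{4\pi}{3\zeta(3)}r^3+O(r^2\hgt^{1/2})$ for $r\ge1$. So \eqref{eq:unfold}, Cauchy's inequality and Lemma \ref{lemma:height} give
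\[
\int_x^\infty\rho(X)X^{-1}\dx X=\frac{c_0}x+O(x^{-2/3}Z^{1/2})\qquad(0<x\le1).
\]
Integrating by parts, we obtain for $0<z\le1$ and $0<x<x'\le1$
\begin{equation}\label{eq:bulk}
\int_0^1\rho(X)X^z\dx X=\frac{c_0}z+O(Z^{1/2}),\qquad\int_x^{x'}\rho(X)\dx X\ll\log\frac{x'}x+Z^{1/2}.
\end{equation}

By Stade's formula (see \cite[Section 4]{LY}), for $\mathrm{Re}\,z>0$,
\begin{equation}\label{eq:Stade}
\widetilde\rho(z):=\int_0^\infty\rho(X)X^z\dx X=c_0\frac{\mathcal R(1+z)}{r_F}\frac{g_F(1+z)}{g_F(1)},\qquad g_F(s)=\frac{\prod_{j,k}\Gamma_\mr(s+i\alpha_j-i\alpha_k)}{\Gamma_\mr(3s)}.
\end{equation}
The constant here is fixed by the residue at $z=0$, which we know from \eqref{eq:bulk}. As $z\to0$, the difference $\widetilde\rho(z)-c_0/z$ tends to $c_0\LL+O(1)$. This proves \eqref{eq:mass} with error term $O(Z^{1/2})$.

Finally, $\widetilde\rho(\varepsilon)\asymp Z$ and $\widetilde\rho(1)\ll T^3Z$. The first estimate gives $\LL\ll Z$. Splitting the integral $\widetilde\rho(\varepsilon)$ at $X=1$ and $X=T^4$ gives $Z\ll\log T+Z^{1/2}+\LL+Z/T$, whence $Z\ll\LL$.
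\end{proof}

Our later estimates give no saving when $X$ is close to $1$, or $n$ is close to $T^3$, on a logarithmic scale. These ranges are negligible for a soft reason.

\begin{mylemma}\label{lemma:atom}
Given $\eta>0$, there is a $\delta>0$ such that for all large $T$,
\[
\int_{T^{-\delta}}^{T^\delta}\rho(X)\dx X\le\eta\LL,\qquad\sum_{T^{3-\delta}\le n\le T^{3+\delta}}\frac{a(n)}n\le\eta\cS.
\]
\end{mylemma}
\begin{proof}
Write $L(s)=L(s,F\times\overline F)=\sum a^*(n)n^{-s}$, so that $a^*(n)\ge a(n)$. Let $\nu_F$ be the law of $\log n/\log T$ when $n$ has probability $a^*(n)n^{-1-\varepsilon}/L(1+\varepsilon)$. It is infinitely divisible, because $\log L(s)$ has nonnegative coefficients. Let $\nu_F'$ be the law of $3-\log X/\log T$ under the measure $\rho(X)X^\varepsilon d^\times X/\widetilde\rho(\varepsilon)$. Since $g_F(1+z)/g_F(1)=T^{3z}(1+O(|z|))$ for small $z$, formula \eqref{eq:Stade} shows that the characteristic functions of $\nu_F$ and $\nu'_F$ differ by $o(1)$ pointwise.

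For fixed $z\ge1$, \eqref{eq:Hadamard} and \eqref{eq:zeros} give
\begin{equation}\label{eq:tilt}
\frac{\int xe^{-(z-1)x}d\nu_F(x)}{\int e^{-(z-1)x}d\nu_F(x)}=-\varepsilon\frac{L'}L(1+z\varepsilon)\le3-c_1+\frac1z+o(1).
\end{equation}
The case $z=1$ shows that the $\nu_F$ are tight. If the lemma fails, then along some sequence $\nu_F$ and $\nu_F'$ converge to an infinitely divisible law $\nu$ on $[0,\infty)$ with an atom at $3$. By \eqref{eq:bulk} and Lemma \ref{lemma:mass}, $\nu$ has no atom in $(3,\infty)$. By \eqref{eq:tilt} with $z$ large, the least point $x_0$ of its support is at most $3-c_1$.

An infinitely divisible law with an atom is a translate of a compound Poisson law \cite[Theorem 27.4]{Sato}. Thus $\nu$ is proportional to the translate by $x_0$ of $\sum_{k\geq0}\mu^{*k}/k!$, for a finite measure $\mu$ on $(0,\infty)$. Some $\mu^{*k}$ has an atom at $3-x_0$, so $\mu^{*2k}$ has one at $6-2x_0$. Then $\nu$ has an atom at $6-x_0>3$, a contradiction.
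\end{proof}

\begin{mylemma}\label{lemma:primes}
If $\cS\to\infty$, then $\sum_{p\le T^\delta}|\lambda(1,p)|^2/p\to\infty$ for every fixed $\delta>0$.
\end{mylemma}
\begin{proof}
The Satake parameters at $p$ are the roots of $x^3-\lambda(1,p)x^2+\overline{\lambda(1,p)}x-1$, so they are at most $\min(2+|\lambda(1,p)|,p^{5/14})$. The term $p^k$ of $\log L(1+\varepsilon,F\times\overline F)$ is therefore $\ll(1+|\lambda(1,p)|^2)p^{-1-\varepsilon-2(k-1)/7}$ for $k\ge2$. Hence $\log\cS\ll1+\sum_p|\lambda(1,p)|^2p^{-1-\varepsilon}$. By \eqref{eq:tilt} with $z=1$, the primes $p>T^\delta$ contribute $O(1/\delta)$.
\end{proof}

Let $y(h)$ be the length of a shortest nonzero vector of $\mz^2h$.

\begin{mylemma}\label{lemma:skew}
For fixed $C$, the integral of $\Phi(h)(1+y(h)^{-1})$ over the part of $[H]$ where $\det h\ge1/C$ and $y(h)\le C(\det h)^{1/4}$ is $o(\LL)$.
\end{mylemma}
\begin{proof}
We use \eqref{eq:unfold}. The vector $v$ and a shortest vector of $\Lambda_v$ determine a plane sublattice of $\Lambda$. It is the kernel of a primitive $v^*\in\Lambda^*$, its covolume is $|v^*|$, and $y=|v^*|/|v|^2$. The conditions of the lemma become $|v^*|^{4/5}\ll|v|\ll1$. Given $v^*$, there are $O(1+r^2/|v^*|)$ primitive vectors $v$ of length at most $r$ in its kernel. Summing over dyadic $r$, they contribute
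\[
\ll\sum_{|v^*|^{4/5}\ll r\ll1}r^{-3}(1+r^2/|v^*|)^2\ll|v^*|^{-12/5}.
\]
By \eqref{eq:dual} and \eqref{eq:unfold}, the integral is thus $\ll\int_{X\gg1}\rho(X)X^{-1/5}d^\times X$. This is $o(\LL)$ by Lemmas \ref{lemma:mass} and \ref{lemma:atom}.
\end{proof}

\section{The restriction norm and $L$-functions}\label{section:reduction}
For $\pi$ as in Section \ref{section:background}, write
\[
L(s,F\times\overline\pi)=\sum_{n\ge1}\frac{b_\pi(n)}{n^s},\qquad b_\pi(n)=n^{it}\sum_{l^2m=n}\lambda(l,m)\lambda_u(m).
\]
This is entire, with gamma factor $\gamma_\pi(s)=\prod_{j,k}\Gamma_\mr(s+i\alpha_j-i\beta_k)$ and the usual functional equation. Put
\[
Y_\pi=\prod_{j,k}(1+|\alpha_j-\beta_k|)^{1/2},\qquad \ell(\pi)=|L(\tfrac12,F\times\overline\pi)|^2/Y_\pi.
\]
Suppose $|\beta|\ll T$, and let $U_\pi\le V_\pi$ be the two numbers $1+\min_j|\beta_k-\alpha_j|$. Since $F$ is generic,
\begin{equation}\label{eq:Y}
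Y_\pi\asymp T^2(U_\pi V_\pi)^{1/2}.
\end{equation}

For a real symmetric polynomial $m$ in two variables, let $\widehat m$ be the central element of the enveloping algebra of $H$ that acts on $\pi$ by $m(\beta/T)$. The spectral decomposition of $F|_H$ in \cite[Propositions 4.3--4.5 and Theorem 5.1]{LY} gives
\begin{equation}\label{eq:spectral}
\int_{[H]}|\widehat mF|^2=\frac1{r_F}\int m(\beta/T)^2q(\beta)\ell(\pi)\,d\pi,
\end{equation}
where $q(\beta)/Y_\pi\geq0$ is a constant multiple of the quantity $\cosh(\pi\tau)|G_\tau(\frac12-it)|^2$ of that paper. By Stirling's formula, as in the proof of \cite[Lemma 6.2]{LY},
\begin{equation}\label{eq:q}
q(\beta)\ll\exp\big(-\mathrm{dist}(\beta,[\alpha_2,\alpha_1]\times[\alpha_3,\alpha_2])\big).
\end{equation}
Since $G_\tau$ is the Mellin and Kontorovich-Lebedev transform of the Whittaker function of $F$, the Plancherel formula for that transform and \eqref{eq:norms} also give
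\begin{equation}\label{eq:KL}
\|\widehat mF\|_{L^2(\Gamma\backslash G)}^2\ll\int_{\beta_1\ge\beta_2}m(\beta/T)^2q(\beta)\frac{\beta_1-\beta_2}{Y_\pi}\,d\beta.
\end{equation}

Let $\mathcal G(\theta,C)$ be the set of $\pi$ with $Y_\pi\le\theta T^3$ and $|\beta|\le CT$. The boundary of the rectangle is controlled by the following result.

\begin{mytheo}\label{thm:boundary}
Fix $C$, and fix $\theta>0$ sufficiently small. Then $\int_{\mathcal G(\theta,C)}\ell(\pi)d\pi\ll\cS$. If $\cS\to\infty$, the integral is $\ll(\theta^{1/4}+o(1))\cS$. The implied constants do not depend on $\theta$.
\end{mytheo}

For the interior we use semiclassical analysis with $\hbar=1/T$; see \cite{Zworski}. Passing to a subsequence, we may suppose that $\alpha_j/T\to\alpha_j^\circ$. Let $\mathcal D=(\alpha_2^\circ,\alpha_1^\circ)\times(\alpha_3^\circ,\alpha_2^\circ)$. The coordinates $(x_2/y_2,\log y_2,\log y_1)$ identify $\cX$ with $\mr^3$ and its measure with Lebesgue measure. We write $\Op$ for Weyl quantization in these coordinates.

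A covector at $hSO(2)$ is given by a symmetric $2\times2$ matrix $A$, whose value on the tangent to $h\exp(tY)$ is $\tr(AY)$. Let $\mu=(\mu_1,\mu_2)$ be the eigenvalues of $A$ in decreasing order. As an operator on $\cX$, $\widehat m$ has principal symbol $m(\mu)$. Let $\Omega\subset T^*\cX$ be the open set where $\mu\in\mathcal D$.

Fix a bounded open set $\mathcal O\subset\cX$ and $\omega_1\in C_c^\infty(\mathcal O)$. For a symbol $b\in C_c^\infty(\Omega)$ supported over the interior of $\{\omega_1=1\}$, put $\widehat b=\Op(b)\omega_1$. For $h_0\in H$ let $F_{h_0}(h)=F(h_0h)$, and expand
\begin{equation}\label{eq:Fxi}
F(h_0\bn(x)h)=\sum_{\xi\in\mz^2h_0}F_{h_0,\xi}(h)e(\xi x).
\end{equation}
Then $F_{h_0}=\sum_\xi F_{h_0,\xi}$ and $\sum_\xi|F_{h_0,\xi}(h)|^2=\Phi(h_0h)$. Conjugation by $-I_2$ shows that $F_{h_0,-\xi}=F_{h_0,\xi}$. We write $\int^+$ for the integral over $h_0\in[H]$ with $\det h_0\ge1$.

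\begin{mytheo}\label{thm:interior}
For fixed $b$ as above, and with norms in $L^2(\cX)$,
\[
\int^+\|\widehat bF_{h_0}\|^2=2\int^+\sum_\xi\|\widehat bF_{h_0,\xi}\|^2+o(\LL).
\]
\end{mytheo}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorems \ref{thm:boundary} and \ref{thm:interior}]
Fix a real $\omega\in C_c^\infty(\cX)$ of norm $1$ that is invariant under $h\mapsto{}^th^{-1}$, and take $\omega_1=1$ near its support. By \eqref{eq:dual} and Lemmas \ref{lemma:mass} and \ref{lemma:atom},
\begin{equation}\label{eq:totals}
\int^+\|\omega F_{h_0}\|^2=\tfrac12N(F),\qquad\int^+\sum_\xi\|\omega F_{h_0,\xi}\|^2=(\tfrac14C_0+o(1))\LL.
\end{equation}

Fix a small $\eta>0$. Choose $\chi\in C_c^\infty(\mathcal D)$ with values in $[0,1]$, equal to $1$ at the points of $\mathcal D$ whose distance from the boundary is at least $\eta$. Extend $\chi$ symmetrically. Approximate $1-\chi+\eta/2$ on $|\mu|\le20$ by a symmetric polynomial, and add $(|\mu|/10)^{2k}$ with $k$ large. This produces a symmetric polynomial $m\asymp_\eta(1+|\mu|)^{2k}$ with
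\[
m\ge1-\chi\ \text{ everywhere},\qquad m\le1-\chi+\eta\ \text{ for }|\mu|\le5.
\]
Put $b=\omega\chi(\mu)$. Then $\omega-b=\frac{1-\chi}m\cdot\omega m$, and the symbols $\chi$ and $(1-\chi)/m$ are bounded by $1$. By the symbol calculus, for smooth $f$,
\begin{equation}\label{eq:cut}
\begin{aligned}
\|\widehat bf\|&\le(1+o(1))\|\omega f\|+o(\|f\|_{L^2(\mathcal O)}),\\
\|(\omega-\widehat b)f\|&\le(1+o(1))\|\omega\widehat mf\|+o(\|f\|_{L^2(\mathcal O)}).
\end{aligned}
\end{equation}

After the substitution $\beta=T\mu$, the measure in \eqref{eq:KL} is $\ll\prod|\mu_k-\alpha_j/T|^{-1/2}d\mu$ near $\mathcal D$ and is negligible away from it. Hence $\|\widehat mF\|^2\ll\eta^{1/2}$, and Lemma \ref{lemma:height} gives $\int^+\sum_\xi\|\omega\widehat mF_{h_0,\xi}\|^2\ll\eta^{1/2}\LL$. Combining this with \eqref{eq:totals}, \eqref{eq:cut} and Theorem \ref{thm:interior}, we get
\begin{equation}\label{eq:bF}
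\int^+\|\widehat bF_{h_0}\|^2=(\tfrac12C_0+O(\eta^{1/4})+o(1))\LL.
\end{equation}
As $\eta$ is arbitrary, the first line of \eqref{eq:cut} now gives $N(F)\ge(C_0-o(1))\LL$.

For the upper bound we use \eqref{eq:spectral}. The $\pi$ with $\chi(\beta/T)=1$ contribute at most $\eta^2N(F)$. Those with $\beta/T$ at distance more than $\eta$ from $\mathcal D$ contribute $o(\LL)$, by \eqref{eq:q} and the convexity bound. The rest lie in $\mathcal G=\mathcal G(O(\eta^{1/2}),3)$, by \eqref{eq:Y}. So the second line of \eqref{eq:cut} gives
\[
\int^+\|(\omega-\widehat b)F_{h_0}\|^2\ll\eta^2N(F)+\frac1{r_F}\int_{\mathcal G}\ell(\pi)d\pi+o(\LL).
\]
We combine this with \eqref{eq:totals}, \eqref{eq:bF} and Theorem \ref{thm:boundary}. Taking one small $\eta$ gives $N(F)\ll\LL$ in all cases. If $\cS\to\infty$, letting $\eta\to0$ gives $N(F)\sim C_0\LL$.

These conclusions hold on a subsequence of any given sequence, so they hold uniformly. This proves the lower bound in \eqref{eq:main}, and also the upper bound when $\cS$ exceeds a constant depending on $\kappa$ and $\eta$. For smaller $\cS$ we have $N(F)\ll\cS/r_F\ll_{\kappa,\eta}|A_F(1,1)|^2$. Finally \eqref{eq:asymp} follows because $\cS\gg\sum_{p\le T}|\lambda(1,p)|^2/p$.
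\end{proof}

\section{Some tools}\label{section:tools}
By the box $(b_1,b_2,b_3)$ we mean the set $|x_j|\le b_j$ in $\mr^3$. For boxes $B$ and $B^*$, let $\mathcal N(B)$ and $\mathcal N^*(B^*)$ count the pairs $\pm v$ of primitive vectors in $\Lambda\cap B$ and $\Lambda^*\cap B^*$, respectively.

\begin{mylemma}\label{lemma:lattice}
Suppose $\Theta=\vol(B)\vol(B^*)\ll1$. Let $b,b^*\in SL_3(\mr)$ be the positive diagonal matrices for which $Bb$ and $(b^*)^{-1}B^*$ are cubes. Then
\[
\sum_{\substack{z\in2^\mz\\ \mathcal N^*(z^{-1}B^*)\ge2}}\mathcal N(zB)\mathcal N^*(z^{-1}B^*)\ll\Theta^{2/3}\mathcal M,\qquad\mathcal M=\hgt(gb)+\hgt(gb^*).
\]
\end{mylemma}
\begin{proof}
Consider a cube of volume $s$, and a unimodular lattice of height at most $\mathcal M$ with $n\ge1$ pairs of primitive vectors in the cube. Then $s\gg1/\mathcal M$. If these vectors span $\mr^3$, then $n\ll s$. If they span a plane, then $n\ll s^{2/3}/|v^*|\le s^{2/3}\mathcal M^{1/3}$, where $v^*$ is a primitive dual vector vanishing on the plane.

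Now let $s=\vol(zB)$ and $s^*=\Theta/s$. In a nonzero term we have $s,s^*\gg1/\mathcal M$. Hence $s,s^*\ll\mathcal M$, so that $s\ll s^{2/3}\mathcal M^{1/3}$ and likewise for $s^*$. The term is therefore
\[
\ll(1+s^{2/3}\mathcal M^{1/3})(s^*)^{2/3}\mathcal M^{1/3}=\Theta^{2/3}(s^{-2/3}\mathcal M^{1/3}+\mathcal M^{2/3}).
\]
It remains to sum over $s$ in a geometric progression with $1/\mathcal M\ll s\ll\mathcal M$.
\end{proof}

The next lemma says that two vectors are nearly orthogonal if their spectra, with respect to two different operators, lie close to arithmetic progressions. The spacing of the progressions may be as small as $\hbar^{1-\delta}$. Some nonlinearity is necessary, because the Fourier transform of a Dirac comb is again a Dirac comb. We write $H_p$ for the Hamiltonian vector field of $p$.

\begin{mylemma}\label{lemma:uncertainty}
Fix $K\ge1$ and a compact set $\Sigma\subset T^*\mr^3$. Let $p,q$ be real symbols, bounded in $C_c^\infty$ as $\hbar\to0$, with $|H_p^Kq|\gg1$ on a fixed neighborhood of $\Sigma$. Let $0<\nu=o(\hbar^{1/K})$. Suppose that $f,g\in L^2(\mr^3)$ have norm $O(1)$, that $\Op(\chi)f=f+o(1)$ for every fixed $\chi\in C_c^\infty$ equal to $1$ near $\Sigma$, and that
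\begin{equation}\label{eq:invariance}
\|e^{it\Op(p)/\hbar}f-f\|+\|e^{it\Op(q)/\hbar}g-g\|\ll|t|\qquad(t\in\nu\mz).
\end{equation}
Then $\langle f,g\rangle=o(1)$.
\end{mylemma}
\begin{proof}
Fix a large $R$ and put $t_*=(R\hbar)^{1/K}$, so that $t_*\to0$ and $t_*/\nu\to\infty$. Let $t_1,\dots,t_K$ be independent random variables, each the difference of two independent uniform elements of $\nu\mz\cap[0,t_*]$. Write $\mathcal U(t)=e^{it\Op(p)/\hbar}$, and define
\[
\mathcal V_1=e^{it_1\Op(q)/\hbar},\qquad\mathcal V_{j+1}=\mathcal V_j^{-1}\mathcal U(t_{j+1})\mathcal V_j\,\mathcal U(-t_{j+1}).
\]

If $\|x\|\ll1$, then $\langle x,f\rangle=\langle\mathcal U(t)x,f\rangle+o(1)$ for $t\in\nu\mz\cap[0,t_*]$. Averaging over $t$ and using Cauchy's inequality gives $|\langle x,f\rangle|^2\ll\mathbb E_{t_{j+1}}|\langle\mathcal U(t_{j+1})x,x\rangle|+o(1)$. With $x=\mathcal V_jf$ and another use of \eqref{eq:invariance}, this becomes
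\[
|\langle\mathcal V_jf,f\rangle|^2\ll\mathbb E_{t_{j+1}}|\langle\mathcal V_{j+1}f,f\rangle|+o(1).
\]
In the same way $|\langle f,g\rangle|^2\ll\mathbb E|\langle\mathcal V_1f,f\rangle|+o(1)$. Hence, with a constant independent of $R$,
\begin{equation}\label{eq:vdC}
|\langle f,g\rangle|^{2^K}\ll\mathbb E|\langle\mathcal V_Kf,f\rangle|+o(1).
\end{equation}

Next we identify $\mathcal V_K$. For $0\le s\le1$, define $\mathcal V_j(s)$ by replacing $t_1$ with $st_1$. We claim that
\[
\partial_s\mathcal V_j(s)=\frac{it_1\cdots t_j}\hbar G_j(s)\mathcal V_j(s),\qquad G_j(s)=\Op(H_p^{j-1}q+o(1))+O(\hbar^\infty).
\]
Here $G_j(s)$ is self-adjoint, the $o(1)$ is in $C_c^\infty$, and the last term is in operator norm, all uniformly in $s$ and the $t_i$. The claim is clear for $j=1$. Differentiating the definition of $\mathcal V_{j+1}$ gives
\[
G_{j+1}(s)=\mathcal V_j(s)^{-1}\Big(\int_0^1\mathcal U(rt_{j+1})\frac i\hbar[\Op(p),G_j(s)]\,\mathcal U(-rt_{j+1})\,dr\Big)\mathcal V_j(s).
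\]
The commutator has symbol $H_p^jq+o(1)$. Both conjugations are by unit-time propagators of Hamiltonians that are $o(1)$ in $C_c^\infty$. By Egorov's theorem for time-dependent Hamiltonians \cite[Section 11.1]{Zworski}, they change the symbol by $o(1)$ in $C_c^\infty$, modulo $O(\hbar^\infty)$. This proves the claim.

The number $\lambda=t_1\cdots t_K/\hbar$ satisfies $|\lambda|\le R$. So, with $k=H_p^{K-1}q$, we have in operator norm
\[
\mathcal V_K=e^{i\lambda\Op(k)}+o(1)=\Op(e^{i\lambda k})+o(1).
\]
We average once more, over $t\in\nu\mz\cap[0,R^{-2/3}]$. By \eqref{eq:invariance} and Egorov's theorem,
\[
\langle\mathcal V_Kf,f\rangle=\langle\Op(\mathbb E_te^{i\lambda k\circ\exp(tH_p)})f,f\rangle+O(R^{-2/3})+o(1).
\]
Now $\lambda k\circ\exp(tH_p)=\lambda k+\lambda tH_p^Kq+O(R^{-1/3})$. Near $\Sigma$ the averaged symbol is therefore
\[
\ll\min(1,R^{2/3}/|\lambda|)+R^{-1/3}+o(1).
\]
Its derivatives are bounded for fixed $R$, and $f$ is localized to $\Sigma$, so the same bound holds for $\langle\mathcal V_Kf,f\rangle$. Finally, $\lambda/R=\prod(t_j/t_*)$ has a limiting distribution that does not depend on $R$ and has no atom at $0$. Thus the right side of \eqref{eq:vdC} tends to $0$ as $\hbar\to0$ and then $R\to\infty$.
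\end{proof}

\section{A large sieve inequality}\label{section:sieve}
Fix a real $w\in C_c^\infty((\frac12,2))$ with $w(1/y)=w(y)$, whose Mellin transform satisfies $\widetilde w(0)=1$. For $M>0$ and $p$ prime, define
\begin{gather}
c_\pi(M)=\sum_{n\ge1}\frac{b_\pi(n)}{\sqrt n}w\Big(\frac nM\Big),\nonumber\\
c_{\pi,p}(M)=\lambda(1,p)c_\pi(M/p)-p^{-\frac12-it}\lambda_u(p)c_\pi(M)-p^{-1+2it}c_\pi(M/p^3).\label{eq:cp}
\end{gather}

\begin{myprop}\label{prop:sieve}
Let $j,k\in\{1,2,3\}$, $1\le U\le V\ll T$, $Q\ge1$ and $Q^3UV\ll T^2$. Let $\mathcal B$ be the set of $\pi$ whose parameters, in some order, satisfy $|\beta_1-\alpha_j|\le U$ and $|\beta_2-\alpha_k|\le V$. Then
\begin{equation}\label{eq:sieve}
\int_{\mathcal B}\Big(|c_\pi(M)|^2+\sum_{p\le Q}|c_{\pi,p}(M)|^2\Big)d\pi\ll\sum_{M/2\le n\le2M}a(n)+\mathcal E(M),
\end{equation}
where $\mathcal E\ge0$ and $\int_0^\infty\mathcal E(M)\dx M\ll Q^2(UV/T^2)^{2/3}T^3\cS$.
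\end{myprop}

The point is that the first term on the right of \eqref{eq:sieve} does not grow with $Q$. The proof occupies the rest of this section. Put
\[
\gamma=\alpha_k-\alpha_j,\qquad S=|\gamma|+V.
\]
Fix a nonzero smooth function $A$ supported in $[1,2]\times[-1,1]\times[-\frac12,\frac12]$, and define
\begin{equation}\label{eq:W}
W(D,c,d)=D^{i\alpha_j}d^{i\gamma}A(D,Sc,V^{1/2}(d-1)).
\end{equation}
For $v\in\mr$, let $\varphi_v\in\Pi$ have Kirillov function $D^{-iv}W$, and let $\varphi=\varphi_0$. We say that an operator is $O(Z)$ if it acts on functions of the form \eqref{eq:W} by applying to $A$ a differential operator of bounded order, whose coefficients and all their derivatives are $O(Z)$. For example,
\begin{equation}\label{eq:sizes}
\begin{gathered}
D\partial_D=i\alpha_j+O(1),\qquad c=O(1/S),\qquad\partial_c=O(S),\\
d=1+O(V^{-1/2}),\qquad d\partial_d=i\gamma+O(V^{1/2}).
\end{gathered}
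\end{equation}

We first show that translates of $W$ detect every member of $\mathcal B$.

\begin{mylemma}\label{lemma:weight}
Let $\mathfrak X=\{x\in\mr^2:|x_1|\le CUS,\ |x_2|\le CV\}$ with $C$ a large constant. For $\pi\in\mathcal B$, and $\psi$ as in \eqref{eq:Bessel},
\[
\int_{\mathfrak X}\sum_\psi\Big|\int_{N(\mr)\backslash H}W(h\bn(x))\overline{W_\psi(h)}\,dh\Big|^2dx\gg\|W\|^2.
\]
\end{mylemma}
\begin{proof}
Write $h=\diag(y,1)k_{c,d}$ with $k_{c,d}=\left(\begin{smallmatrix}1&0\\c&d\end{smallmatrix}\right)$. Up to a constant, $dh=(yd)^{-1}d^\times y\,dc\,dd$. Regard $f_{c,d}(y)=W(yd,c,d)/(yd)$ as a vector in the Kirillov model of $\pi$, and put $\mathbf f(c,d)=\pi(k_{c,d})^{-1}f_{c,d}$. Since $W(h\bn(x))=e(cx_1+dx_2)W(h)$, the sum over $\psi$ is the squared norm of the Fourier transform of the $\pi$-valued function $\mathbf f$ at $x$. By unitarity, $\|\mathbf f\|_{L^2}\asymp\|W\|$. Also
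\[
\partial_c\mathbf f=\pi(k_{c,d})^{-1}(\partial_c-E_{21})f_{c,d},\qquad
d\partial_d\mathbf f=\pi(k_{c,d})^{-1}(d\partial_d+cE_{21}-E_{22})f_{c,d},
\]
where $E_{21}$ and $E_{22}$ act by \eqref{eq:GL2action}. On $f_{c,d}$ we have $\partial_c=O(S)$ and $E_{21}=O(US)$, while $d\partial_d$ and $E_{22}$ are both $i\alpha_k+O(V)$. Therefore $\|\partial_c\mathbf f\|\ll US\|\mathbf f\|$ and $\|\partial_d\mathbf f\|\ll V\|\mathbf f\|$. By Plancherel's formula, at least half the mass of the Fourier transform lies in $\mathfrak X$.
\end{proof}

Next we show that $\varphi_v$ is almost an eigenvector in two directions transverse to $P$.

\begin{mylemma}\label{lemma:smooth}
There are real numbers $e_1\ll1$, $e_2\ll V$ and $\tau_0$ such that
\[
X_1=T^{-2}E_{31},\qquad X_2=ST^{-2}E_{32}+e_1E_{22}+e_2E_{23}
\]
have the following property. The four vectors $(X_2-i\tau_0)^{i_2}X_1^{i_1}\varphi_v$ with $i_1,i_2\in\{0,1\}$ satisfy the hypothesis of Lemma \ref{lemma:height}, with $B^2\ll(1+|v|)^{O(1)}r_F\|W\|^2$.
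\end{mylemma}
\begin{proof}
Put
\[
\vartheta=D\partial_D-1,\qquad\mathsf e=c\partial_c+d\partial_d+1,\qquad\mathsf d=\iota Dd^{-1}\partial_c,\qquad\mathsf z=E_{33}+1=-2\vartheta-\mathsf e.
\]
Expanding \eqref{eq:Capelli} along the last row and inserting \eqref{eq:action}, we find
\[
\mathcal P(x)=\iota(x-\vartheta)(cE_{31}+dE_{32})+\iota^2Dd^{-1}E_{31}+\big((\vartheta-x)(\vartheta-x+\mathsf e)-\mathsf d\big)(\mathsf z-x).
\]
Write the powers of $x$ on the left, and substitute $x=\vartheta$ in this polynomial identity and in its derivative. This gives
\begin{align}
\iota^2Dd^{-1}E_{31}&=\mathcal P(\vartheta)+\mathsf d\mathsf z-\vartheta\mathsf d,\label{eq:E31}\\
\iota dE_{32}&=\mathcal P'(\vartheta)-\mathsf e(3\vartheta+\mathsf e)-\mathsf d-\iota cE_{31}.\label{eq:E32}
\end{align}
As $\mathcal P(i\alpha_j)=0$ and $S\ll T$, \eqref{eq:sizes} and \eqref{eq:E31} give $E_{31}=O(T^2)$.

Let $\mathcal Q(x)=\prod_{i\ne j}(x-\alpha_i+\alpha_j)=x^2+3\alpha_jx+\mathcal P'(i\alpha_j)$, and let $\mathsf y=-id\partial_d-\gamma=O(V^{1/2})$. Then \eqref{eq:E32} gives
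\[
\iota dE_{32}=\mathcal Q(\gamma+\mathsf y)+O(T^2/S)=\mathcal Q(\gamma)+\mathcal Q'(\gamma)\mathsf y+O(T^2/S).
\]
We have $\mathcal Q'(\gamma)\ll T$. We also have $\mathcal Q(\gamma)\ll T^2V/S$, because $\mathcal Q(\gamma)=0$ if $k\ne j$ and $S=V$ if $k=j$. Using $1/d=2-d+O(1/V)$, we deduce
\[
\iota E_{32}=\mathcal Q(\gamma)(2-d)+\mathcal Q'(\gamma)\mathsf y+O(T^2/S).
\]
Here $d=E_{23}/\iota$ and $\mathsf y=-iE_{22}-\alpha_k+O(1)$. Choose $e_1=S\mathcal Q'(\gamma)/(2\pi T^2)$ and $e_2=-S\mathcal Q(\gamma)/(2\pi T)^2$. Then $X_1=O(1)$ and $X_2=i\tau_0+O(1)$ for some real $\tau_0$. Moreover every $E_{ii'}$ is $O(T^{O(1)})$. The lemma follows from \eqref{eq:norms}, since $D^{-iv}W$ has the form \eqref{eq:W} with $A$ replaced by $D^{-iv}A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Let $\varphi^M$ be the function on $[P]$ obtained by inserting $w(l^2m/M)$ into \eqref{eq:Fourier}. Only $m>0$ occurs. The function $\varphi^M$ has compact support, on which $\det h\asymp1/M$. By Mellin inversion,
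\begin{equation}\label{eq:phiM}
\varphi^M(\bn(x)h)=\frac1{2\pi}\int_\mr\widetilde w(iv)(M\det h)^{iv}\varphi_v(\bn(x)h)\,dv.
\end{equation}
For $\psi\in\pi$, the usual unfolding gives, up to an absolute constant,
\begin{equation}\label{eq:period}
\int_{[H]}\varphi^M(h\bn(x))\overline{\psi(h)}\,dh=c_\pi(M)\int_{N(\mr)\backslash H}W(h\bn(x))\overline{W_\psi(h)}\,dh.
\end{equation}

We now realize $c_{\pi,p}$ as a period too. The lattices containing $\mz^3$ with index $p$ are $\mz^3\diag(1,1,1/p)$ and the lattices $\mz^3\bn(a)\delta$. Here $\mz^2\delta$ runs over the $p+1$ lattices containing $\mz^2$ with index $p$, with $\delta\in H$, and $a$ runs over $\delta\mz^2/\mz^2$. The corresponding Hecke operator acts on $\Pi$ by $p\lambda(1,p)$. Applying it inside \eqref{eq:phiM}, we obtain for $g\in P$
\[
\sum_\delta\sum_{a\ne0}\varphi^M(\bn(a)\delta g)=p\lambda(1,p)\varphi^{M/p}(g)-\sum_\delta\varphi^M(\delta g)-\varphi^{M/p^3}(\diag(p,p,1)g).
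\]
The middle term on the right is a Hecke operator for $H$. So the left side satisfies \eqref{eq:period} with $pc_{\pi,p}(M)$ in place of $c_\pi(M)$. By Cauchy's inequality, its squared norm over $g\in[H]\bn(x)$ is at most
\[
p^2\int_{[H]}\sum_\delta\sum_{a\neq0}|\varphi^M(\bn(a)\delta h\bn(x))|^2dh=p^2\int_{[H]}\sum_{\substack{a\in(\mr/\mz)^2\\ \text{of order }p}}|\varphi^M(\bn(a)h\bn(x))|^2dh.
\]
For the equality, note that each sum runs over a single $SL_2(\mz)$-orbit of size $p^2-1$, and that the two stabilizers are conjugate by $\delta$.

Let $\mathcal T$ be the set of points of $(\mr/\mz)^2$ whose order is $1$ or a prime $p\le Q$. By \eqref{eq:Bessel} and Lemma \ref{lemma:weight}, the left side of \eqref{eq:sieve} is
\begin{equation}\label{eq:geometric}
\ll\|W\|^{-2}\int_{\mathfrak X}\int_{[H]}\sum_{a\in\mathcal T}|\varphi^M(\bn(a+hx)h)|^2dh\,dx\le\|W\|^{-2}\int_{[P]}\frac{|\varphi^M(g)|^2n(g)}{\det h}.
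\end{equation}
Here $n(g)$ counts the primitive vectors of $g^{-1}\mz^3$ of the form ${}^t(-qx,q)$ with $1\le q\le Q$ and $x\in\mathfrak X$. Indeed, if $g=\bn(a+hx)h$ and $a\in\mathbb Q^2$ has denominator $q$, then $g^{-1}$ maps ${}^t(qa,q)$ to ${}^t(-qx,q)$.

Write $n\le1+n_2$, where $n_2=n$ if $n\ge2$ and $n_2=0$ otherwise. By the calculation giving \eqref{eq:Parseval}, the term $1$ contributes $\ll\sum_{M/2\le n\le2M}a(n)$ to \eqref{eq:geometric}. Let $\mathcal E(M)$ be the contribution of $n_2$. By \eqref{eq:phiM} and the support of $\varphi^M$,
\begin{equation}\label{eq:Eint}
\int_0^\infty\mathcal E(M)\dx M\ll\|W\|^{-2}\int_\mr|\widetilde w(iv)|\int_{[P]}\frac{|\varphi_v(g)|^2n_2(g)}{\det h}\,dv.
\end{equation}

We thicken the inner integral to one over $\Gamma_P\backslash G$. Let $\varsigma(t)=e^{t_1X_1}e^{t_2X_2}$, for $t$ in a fixed small square about $0$. Apply the one-variable Sobolev inequality in $t_1$ and then in $t_2$. This gives
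\[
|\varphi_v(g)|^2\ll\sum_{\varphi'}\int|\varphi'(g\varsigma(t))|^2dt,
\]
where $\varphi'$ runs over the four vectors of Lemma \ref{lemma:smooth}. The last row of $\varsigma(t)$ is $(t_1T^{-2},r_2(t_2),r_3(t_2))$, where $r_3\asymp1$ and $(r_2/r_3)'\asymp ST^{-2}$. So $(g,t)\mapsto g\varsigma(t)$ is injective. Modulo the Lie algebra of $P$, the derivatives $\partial_{t_i}\varsigma\cdot\varsigma^{-1}$ have determinant $ST^{-4}$ in the basis $E_{31},E_{32}$. Hence the Haar measure of $G$ is $\asymp ST^{-4}dt$ times the left Haar measure of $P$.

The matrices $X_1,X_2$ have bounded norm with respect to the box $(T^{-2},ST^{-2},1)$ of rows, and also with respect to the box $(US,V,1)$ of columns. This uses $U\le V\le S\ll T$ and the bounds on $e_1,e_2$. With $C'$ large, put
\[
B=C'(T^{-2},ST^{-2},1),\qquad B^*=C'Q(US,V,1),\qquad\Theta\asymp Q^3UVS^2T^{-4}\ll1.
\]
Rescale $g\varsigma(t)$ to have determinant $1$. Then for some $z\in2^\mz$ its last row lies in $zB$, and its dual lattice satisfies $\mathcal N^*(z^{-1}B^*)\ge n(g)$. The cosets $\Gamma_P\backslash\Gamma$ correspond to primitive last rows. Folding to $\Gamma\backslash G$ and using Lemmas \ref{lemma:lattice}, \ref{lemma:height} and \ref{lemma:smooth}, we find that the inner integral in \eqref{eq:Eint} is
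\[
\ll\frac{T^4}S\Theta^{2/3}\sum_{\varphi'}\int_{\Gamma\backslash G}|\varphi'(g)|^2(\hgt(gb)+\hgt(gb^*))\,dg\ll(1+|v|)^{O(1)}\frac{T^4}S\Theta^{2/3}\cS\|W\|^2.
\]
Since $S\ll T$, we have $T^4S^{-1}\Theta^{2/3}\ll Q^2(UV/T^2)^{2/3}T^3$, and the proposition follows.
\end{proof}

\begin{mycoro}\label{coro:sieve}
Let $0<\theta\le2^{-100}$ and $Q=\theta^{-1/100}$. Let $\mathcal F(\theta)$ be the set of $\pi\in\mathcal G(\theta,C)$ with $Y_\pi\ge\theta T^3/Q$. Then \eqref{eq:sieve} holds with $\mathcal F(\theta)$ in place of $\mathcal B$, and with
\[
\frac Q{\theta T^3}\int_0^\infty\mathcal E(M)\dx M\ll\theta^{1/4}\cS.
\]
\end{mycoro}
\begin{proof}
By \eqref{eq:Y}, on $\mathcal F(\theta)$ we have $U_\pi V_\pi\ll\theta^2T^2$ and $TQ^{-101}\ll V_\pi\ll T$. Split the range of $V_\pi$ into $O(1)$ intervals $[V/Q,V]$. This covers $\mathcal F(\theta)$ by $O(1)$ sets $\mathcal B$ with $UV\ll Q\theta^2T^2$. Proposition \ref{prop:sieve} then gives the bound $Q^4\theta^{1/3}\cS\le\theta^{1/4}\cS$.
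\end{proof}

\section{The mean value near the boundary}\label{section:boundary}
Let $\pi[t]$ be the twist of $\pi$ by $\det^{it}$, and define
\[
I(\pi)=\frac1{Y_\pi}\int_0^\infty\frac{|c_\pi(M)|^2}{(1+M/Y_\pi)^2}\dx M,\qquad J(\pi)=\frac1{Y_\pi}\int_0^\infty|c_\pi(M)|^2\dx M.
\]
We need an approximate functional equation that loses no logarithms.

\begin{mylemma}\label{lemma:AFE}
For every $A>0$,
\[
\int_{-1}^1\ell(\pi[t])\,dt\ll_A\int_\mr\frac{I(\pi[t])}{(1+|t|)^A}dt,\qquad J(\pi)\ll_A\int_\mr\frac{\ell(\pi[t])}{(1+|t|)^A}dt.
\]
\end{mylemma}
\begin{proof}
Twisting changes $Y_\pi$ by a factor at most $(1+|t|)^3$. The second bound is then Plancherel's formula, since $\int c_\pi(M)M^{-s}d^\times M=\widetilde w(s)L(\frac12+s,F\times\overline\pi)$.

For the first, apply the approximate functional equation \cite[Theorem 5.3]{IK} with the even weight $\widetilde w(s)e^{s^2}$. It gives $|L(\frac12,F\times\overline\pi)|\le2|\int c_\pi(M)K_\pi(M)d^\times M|$, where
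\[
K_\pi(M)=\frac1{2\pi i}\int_{(2)}M^{-s}\frac{\gamma_\pi(\frac12+s)}{\gamma_\pi(\frac12)}e^{s^2}\frac{ds}s.
\]
Put $Y=Y_\pi$. Stirling's formula on the lines $\mathrm{Re}\,s=2$ and $\mathrm{Re}\,s=-\frac14$ shows that for $|t|\le1$,
\[
K_{\pi[t]}(M)=\mathbf 1_{M\le Y}+O\big(\min((M/Y)^{1/4},(Y/M)^2)\big).
\]
The error term is acceptable by Cauchy's inequality. For the main term, take a Schwartz function $k$ with $|k|\ge1$ on $[-1,1]$ and compactly supported Fourier transform. The frequencies of $t\mapsto k(t)c_{\pi[t]}(M)$ lie in $\log M+O(1)$, so two such functions are orthogonal unless their values of $M$ are comparable. Therefore
\[
\int_\mr\Big|k(t)\int_0^Yc_{\pi[t]}(M)\dx M\Big|^2dt\ll\int_\mr|k(t)|^2\int_0^Y|c_{\pi[t]}(M)|^2\dx M\,dt,
\]
which is also acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The measure $d\pi$ is invariant under twisting. By \eqref{eq:Y}, a twist with $|t|\le T^{1/2}$ maps $\mathcal G(\theta,C)$ into $\mathcal G(O(\theta),C+1)$. Larger $t$ are negligible in Lemma \ref{lemma:AFE}, since $\ell$, $I$ and $J$ are polynomially bounded. So it suffices to prove the theorem with $I$ in place of $\ell$, for every fixed $C$.

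For $Y\le\theta T^3$, Corollary \ref{coro:sieve} with parameter $Y/T^3$ gives
\begin{equation}\label{eq:dyadic}
\int_{\substack{Y/2<Y_\pi\le Y\\|\beta|\le CT}}I(\pi)\,d\pi\ll\sum_n\frac{a(n)}n\min\Big(\frac nY,\frac Yn\Big)+\Big(\frac Y{T^3}\Big)^{1/4}\cS.
\end{equation}
Sum over dyadic $Y$ and use $\min(1,T^3/n)\ll n^{-\varepsilon}$. This proves the first assertion. By Lemma \ref{lemma:AFE} it also gives, for small $\theta$,
\begin{equation}\label{eq:J}
\int_{\mathcal G(\theta,C)}J(\pi)\,d\pi\ll\cS.
\end{equation}

Now suppose $\cS\to\infty$, and fix a small $\delta>0$. The sum of \eqref{eq:dyadic} over dyadic $Y\in[T^{3-\delta},\theta T^3]$ is
\[
\ll\sum_{T^{3-2\delta}\le n\le T^{3+2\delta}}\frac{a(n)}n+(T^{-\delta}+\theta^{1/4})\cS.
\]
By Lemma \ref{lemma:atom} we can choose $\delta$ so that this is $\ll\theta^{1/4}\cS$.

The remaining $\pi$ satisfy $T^2\ll Y_\pi\le T^{3-\delta}$. They are covered by $O_\delta(1)$ sets $\mathcal F=\mathcal F(\theta')$ with $\theta'\le T^{-\delta}$, and we show that $\int_{\mathcal F}I=o(\cS)$ for each. Let $Q=(\theta')^{-1/100}$. By Lemma \ref{lemma:primes},
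\[
\mathcal A:=\sum_{p\le Q}\frac{|\lambda(1,p)|^2}p\to\infty.
\]
From \eqref{eq:cp} we have
\[
|\lambda(1,p)|^2|c_\pi(M/p)|^2\ll|c_{\pi,p}(M)|^2+p^{-1/2}|c_\pi(M)|^2+p^{-2}|c_\pi(M/p^3)|^2.
\]
Fix a large $K$. Integrate over $M\le KpY_\pi$, divide by $pY_\pi$, and sum over $p\le Q$. For $\pi\in\mathcal F$ this gives
\[
\frac{\mathcal A}{Y_\pi}\int_0^{KY_\pi}|c_\pi(M)|^2\dx M\ll\int_0^{KT^3}\min\Big(\frac KM,\frac Q{\theta'T^3}\Big)\sum_{p\le Q}|c_{\pi,p}(M)|^2\dx M+J(\pi).
\]
By Corollary \ref{coro:sieve} and \eqref{eq:J}, the integral of the right side over $\mathcal F$ is $O(K\cS)$. The range $M>KY_\pi$ contributes at most $K^{-2}J(\pi)$ to $I(\pi)$. Hence
\[
\int_{\mathcal F}I(\pi)\,d\pi\ll(K/\mathcal A+K^{-2})\cS.
\]
Letting $T\to\infty$ and then $K\to\infty$ completes the proof.
\end{proof}

\section{Orthogonality in the interior}\label{section:interior}
Theorem \ref{thm:interior} follows from a local statement. We drop $h_0$ from the notation $F_{h_0,\xi}$, and put
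\[
E(h_0)=\sum_\xi\|F_\xi\|^2_{L^2(\mathcal O)}=\int_{\mathcal O}\Phi(h_0h)\,dh.
\]

\begin{myprop}\label{prop:local}
Fix $b$ as in Theorem \ref{thm:interior}, and let $\det h_0\ge1$. Then
\begin{equation}\label{eq:localbound}
\|\widehat bF_{h_0}\|^2\ll_b(1+y(h_0)^{-1})E(h_0).
\end{equation}
For fixed $\delta>0$ we have, uniformly for $y(h_0)\ge T^\delta$,
\begin{equation}\label{eq:localasymp}
\|\widehat bF_{h_0}\|^2=2\sum_\xi\|\widehat bF_\xi\|^2+o(E(h_0)).
\end{equation}
\end{myprop}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
By \eqref{eq:localbound} and Lemma \ref{lemma:skew}, the $h_0$ with $y(h_0)\le(\det h_0)^{1/4}$ contribute $o(\LL)$ to both sides. Among the others, those with $\det h_0\le T^{4\delta}$ contribute $O_b(\eta\LL)$, where $\eta\to0$ with $\delta$ by Lemma \ref{lemma:atom}. The rest satisfy $y(h_0)\ge T^\delta$. For these we use \eqref{eq:localasymp} and the bound $\int^+E\ll\LL$.
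\end{proof}

To prove the proposition we need to know where $F_\xi$ lives in phase space. The function \eqref{eq:Fxi} on $\mathcal H^3=\mr^2\times\cX$ satisfies the two differential equations contained in \eqref{eq:Capelli}. These commute with each other and with translations in $x$. So, with $\sigma_\xi=2\pi\hbar\xi$, we have
\begin{equation}\label{eq:PDE}
\mathsf P_1(\sigma_\xi)F_\xi=\mathsf P_2(\sigma_\xi)F_\xi=0,
\end{equation}
where for each row vector $\sigma$ the $\mathsf P_k(\sigma)$ are commuting semiclassical differential operators on $\cX$. Their principal symbols $r_1(z,\sigma),r_2(z,\sigma)$ at $z=(h,A)\in T^*\cX$ are the two coefficients of the linear polynomial
\begin{equation}\label{eq:symbol}
\det\Big(x-\begin{pmatrix}A&{}^t(\sigma h)\\ \sigma h&-\tr A\end{pmatrix}\Big)-\mathcal P_0(x),\qquad\mathcal P_0(x)=\prod_j(x-\alpha_j/T).
\end{equation}
Everything below depends smoothly on $\alpha/T$, and the estimates are uniform for $\alpha/T$ near $\alpha^\circ$.

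\begin{mylemma}\label{lemma:branches}
Near any $z_0\in\Omega$, the equations $r_1=r_2=0$ have exactly four solutions $\sigma=\pm\sigma^+(z),\pm\sigma^-(z)$. They are smooth, and the Jacobian in $\sigma$ is nonzero at each. There is a column vector $\mathbf d$ such that $p=\sigma^+\mathbf d$ and $q=\sigma^-\mathbf d$ satisfy $H_p^Kq(z_0)\ne0$ for every $K\ge1$.
\end{mylemma}
\begin{proof}
Let $\mathbf e_1,\mathbf e_2$ be orthonormal row eigenvectors of $A$, and write $\sigma h=x_1\mathbf e_1+x_2\mathbf e_2$. Evaluating \eqref{eq:symbol} at $\mu_1$ and $\mu_2$, we see that the equations are equivalent to
\[
x_1^2=-\frac{\mathcal P_0(\mu_1)}{\mu_1-\mu_2},\qquad x_2^2=\frac{\mathcal P_0(\mu_2)}{\mu_1-\mu_2}.
\]
Both right sides are positive near $z_0$. This proves the first assertions, with $\sigma^\pm=(|x_1|\mathbf e_1\pm|x_2|\mathbf e_2)h^{-1}$.

Put $\mathbf A=hAh^{-1}$ and $\Delta=(\tr\mathbf A)^2-4\det\mathbf A=(\mu_1-\mu_2)^2$. Then
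\begin{equation}\label{eq:reflection}
\sigma^-=\sigma^+(2\mathbf A-\tr\mathbf A)\Delta^{-1/2}.
\end{equation}
We compute the flow of $p=\sigma^+\mathbf d$. For fixed $\sigma$ the symbols $r_1,r_2$ Poisson commute, and they are defining functions for the level set $\{\sigma^+=\sigma\}$. So the two components of $\sigma^+$ Poisson commute, and $\sigma^+$ is constant along the flow.

The function $\tr(\mathbf AY)$ generates left translation by $e^{tY}$, which sends $\sigma^+$ to $\sigma^+e^{-tY}$. By antisymmetry of the bracket, $H_p\tr(\mathbf AY)=\sigma^+Y\mathbf d$. So along the flow $\mathbf A(t)=\mathbf A+t\mathbf d\sigma^+$.

Choose $\mathbf d\ne0$ with $\sigma^+(z_0)\mathbf d=0$, and let $\varpi=\sigma^+\mathbf A\mathbf d$ at $z_0$. As $x_1x_2\ne0$, the row $\sigma^+$ is not an eigenvector of $\mathbf A$, so $\varpi\ne0$. On the trajectory through $z_0$ the trace is constant and $\det\mathbf A(t)=\det\mathbf A-t\varpi$. By \eqref{eq:reflection},
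\[
q(\exp(tH_p)z_0)=2\varpi(\Delta+4\varpi t)^{-1/2}.
\]
No derivative of this function vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $E=E(h_0)$ and $\|F_\xi\|=\|F_\xi\|_{L^2(\mathcal O)}$. By a partition of unity, it suffices to prove the corresponding statements for $\langle\widehat bF_{h_0},\widehat{b'}F_{h_0}\rangle$, where $b$ and $b'$ are supported in a small compact neighborhood $\Sigma$ of a point $z_0\in\Omega$. For \eqref{eq:localasymp} the size of $\Sigma$ may depend on $\delta$.

For each of the four branches $s$ of Lemma \ref{lemma:branches}, choose a closed disc centered at $s(z_0)$. We take the discs disjoint and of equal radius, and $\Sigma$ so small that $s(\Sigma)$ lies in the interior of its disc. Let $\mathcal I_s$ be the set of $\xi$ for which $\sigma_\xi$ lies in that disc. Since $\det h_0\ge1$, any unit disc contains $O(n_0)$ points $\xi$, where $n_0=1+y(h_0)^{-1}$.

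Suppose first that $\xi$ lies in no $\mathcal I_s$. If $\sigma_\xi$ is bounded, the system \eqref{eq:PDE} is elliptic on $\Sigma$. If $\sigma_\xi$ is large, the potential term $\asymp|\sigma_\xi|^2$ dominates the eigenvalue in the Laplace equation, and integration by parts against nested cutoffs saves any power of $\hbar/|\sigma_\xi|$. In both cases
\[
\|\widehat bF_\xi\|\ll_A\hbar^A(1+|\sigma_\xi|)^{-A}\|F_\xi\|.
\]
By Cauchy's inequality, and since $F_{-\xi}=F_\xi$, we obtain
\begin{equation}\label{eq:split}
\widehat bF_{h_0}=2f^++2f^-+O(\hbar(n_0E)^{1/2}),\qquad f^\pm=\sum_{\xi\in\mathcal I_{\sigma^\pm}}\widehat bF_\xi.
\end{equation}
Define $g^\pm$ in the same way from $b'$.

Now let $\xi\in\mathcal I_s$, and extend the components $s_1,s_2$ of $s$ to real compactly supported symbols. For $z$ near $\Sigma$ and $\sigma$ in the disc, $s_i(z)-\sigma_i$ is a combination of $r_1,r_2$ with smooth coefficients, by Lemma \ref{lemma:branches}. So \eqref{eq:PDE} and the symbol calculus give the following. For any family of symbols $b_\xi$ supported in $\Sigma$ and bounded in $C^\infty$, there is another such family $b^{(i)}_\xi$ with
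\begin{equation}\label{eq:quasimode}
(\Op(s_i)-\sigma_{\xi,i})\widehat{b_\xi}F_\xi=\hbar\,\widehat{b^{(i)}_\xi}F_\xi+O(\hbar^\infty\|F_\xi\|).
\end{equation}
Let $\xi'\ne\xi$ be another element of $\mathcal I_s$, and choose $i$ with $|\sigma_{\xi,i}-\sigma_{\xi',i}|\asymp\hbar|\xi-\xi'|$. Since $\Op(s_i)$ is self-adjoint, each use of \eqref{eq:quasimode} in the inner product of two such vectors saves a factor $|\xi-\xi'|$. Also $|\xi-\xi'|\ll1/\hbar$, so the remainders are harmless. After three steps we have
\begin{equation}\label{eq:almost}
\langle\widehat{b_\xi}F_\xi,\widehat{b'_{\xi'}}F_{\xi'}\rangle\ll(1+|\xi-\xi'|)^{-3}\|F_\xi\|\|F_{\xi'}\|\qquad(\xi,\xi'\in\mathcal I_s),
\end{equation}
the case $|\xi-\xi'|\le1$ being trivial. By Schur's test $\|f^\pm\|^2\ll n_0E$, and \eqref{eq:localbound} follows.

Suppose now that $y(h_0)\ge T^\delta$. Then \eqref{eq:almost} gives
\[
\langle f^\pm,g^\pm\rangle=\sum_{\xi\in\mathcal I_{\sigma^\pm}}\langle\widehat bF_\xi,\widehat{b'}F_\xi\rangle+o(E).
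\]
The sets $\mathcal I_{\sigma^+}$ and $\mathcal I_{\sigma^-}$ together contain one member of each pair $\pm\xi$ that contributes. So these two terms, with the factor $4$ from \eqref{eq:split}, give the main term of \eqref{eq:localasymp}. It remains to show that $\langle f^+,g^-\rangle=o(E)$, the other cross term being symmetric.

Let $\nu=T^{-\delta/2}$ and fix $K>2/\delta$. The lattice $h_0^{-1}\mz^2$ is dual to the lattice of frequencies, so its covering radius is $O(T^{-\delta})$. It therefore contains a vector $\nu\mathbf d'$ with $\mathbf d'=\mathbf d+o(1)$, where $\mathbf d$ is given by Lemma \ref{lemma:branches}. Put $p=\sigma^+\mathbf d'$ and $q=\sigma^-\mathbf d'$. If $\Sigma$ is small enough, then $|H_p^Kq|\gg1$ near $\Sigma$.

For $t\in\nu\mz$ we have $e^{it\sigma_\xi\mathbf d'/\hbar}=e(t\xi\mathbf d')=1$ for every $\xi$. Hence
\[
e^{it\Op(p)/\hbar}f^+-f^+=\int_0^te^{it'\Op(p)/\hbar}\sum_{\xi\in\mathcal I_{\sigma^+}}e^{-it'\sigma_\xi\mathbf d'/\hbar}\,\frac i\hbar(\Op(p)-\sigma_\xi\mathbf d')\widehat bF_\xi\,dt'.
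\]
By \eqref{eq:quasimode} and \eqref{eq:almost}, the sum has norm $O(E^{1/2})$. The same argument applies to $g^-$ and $q$. Thus $E^{-1/2}f^+$ and $E^{-1/2}g^-$ satisfy all the hypotheses of Lemma \ref{lemma:uncertainty}, and $\langle f^+,g^-\rangle=o(E)$. This holds along any sequence of admissible $h_0$, so it holds uniformly.
\end{proof}

\section{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{coro:GRH}]
We may assume $r<\frac12$. Write $L(s)=L(s,F\times\overline F)$. The functions $\varepsilon\log((s-1)L(s))$ are holomorphic on the union of the disc $|s-1|<r$ and the rectangle $1<\mathrm{Re}\,s<3$, $|\mathrm{Im}\,s|<1$. Their real parts are bounded above, by the convexity bound, and they tend to $0$ for $\mathrm{Re}\,s>2$. By Vitali's theorem they tend to $0$ locally uniformly. So
\[
\frac{L'}L(s)+\frac1{s-1}=o(\log T)
\]
uniformly near $s=1$. This gives $\LL\sim\frac32\log\lambda_F$. It also gives $L(1+\varepsilon)/L(1+K\varepsilon)\to K$ for every fixed $K\geq1$. Since $L(1+K\varepsilon)\ge1$, we conclude that $\cS\to\infty$. By Lemma \ref{lemma:primes}, formula \eqref{eq:asymp} applies.
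\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:sym}]
If $F$ is the symmetric-square lift of $f$, then $\alpha=(2t_f,0,-2t_f)$ and
\[
L(s,F\times\overline F)=\zeta(s)L(s,\sym^2f)L(s,\sym^4f).
\]
Since $f$ has level one, both symmetric powers are cuspidal automorphic \cite{Kim}, \cite{KS}. Their analytic conductors are $O(X^4)$ when $t_f\le X$.

We use the following consequence of the zero density estimate of Humphries and Thorner \cite[Theorem 1.1]{HT}. For fixed $n$ and $0<r<\frac12$, the number of cuspidal representations of $GL_n$ over $\mathbb Q$ with trivial central character and analytic conductor at most $Q$, whose $L$-function has a zero in $|s-1|<r$, is $\ll_rQ^{O_n(r)}$. Take $r$ small in terms of $\delta$. Then there are $O(X^\delta)$ such representations with $n\in\{3,5\}$ and conductor $O(X^4)$.

Either symmetric power of $f$ determines $t_f$, and by Weyl's law $O(X)$ forms share a given value of $t_f\le X$. So all but $O(X^{1+\delta})$ of the forms satisfy the hypothesis of Corollary \ref{coro:GRH}.
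\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Estimates of automorphic functions}, Mosc. Math. J. 4 (2004).
\bibitem{Blomer} V. Blomer, \emph{Period integrals and Rankin-Selberg $L$-functions on $GL(n)$}, Geom. Funct. Anal. 22 (2012).
\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace-Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).
\bibitem{GRS} A. Ghosh, A. Reznikov and P. Sarnak, \emph{Nodal domains of Maass forms I}, Geom. Funct. Anal. 23 (2013).
\bibitem{Goldfeld} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\mr)$}, Cambridge University Press, 2006.
\bibitem{HU} R. Howe and T. Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. 290 (1991).
\bibitem{HT} P. Humphries and J. Thorner, \emph{Zeros of Rankin-Selberg $L$-functions in families}, Compos. Math. 160 (2024); arXiv:2103.05634.
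\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.
\bibitem{Jacquet} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. 178 (2010).
\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).
\bibitem{JN} S. Jana and P. Nelson, \emph{Analytic newvectors for $GL_n(\mr)$}, arXiv:1911.01880.
\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with appendices by D. Ramakrishnan and by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).
\bibitem{KS} H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. 112 (2002).
\bibitem{LLY} X. Li, S.-C. Liu and M. Young, \emph{The $L^2$ restriction norm of a Maass form on $SL_{n+1}(\mz)$}, Math. Ann. 371 (2018); arXiv:1212.4002.
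\bibitem{LY} X. Li and M. Young, \emph{The $L^2$ restriction norm of a $GL_3$ Maass form}, Compos. Math. 148 (2012). Numbering as in arXiv:1102.0195.
\bibitem{MT} J. Matz and N. Templier, \emph{Sato-Tate equidistribution for families of Hecke-Maass forms on $SL(n,\mr)/SO(n)$}, Algebra Number Theory 15 (2021).
\bibitem{Nelson} P. Nelson, \emph{Bounds for standard $L$-functions}, arXiv:2109.15230.
\bibitem{NV} P. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
\bibitem{Sarnak} P. Sarnak, \emph{Letter to A. Reznikov on restrictions of eigenfunctions}, 2008.
\bibitem{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.
\bibitem{Sound} K. Soundararajan, \emph{Weak subconvexity for central values of $L$-functions}, Ann. of Math. 172 (2010).
\bibitem{SZ} Q. Sun and Q. Zhang, \emph{Restricted quantum unique ergodicity under generalized Lindel\"of conjecture}, arXiv:2611.10676.
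\bibitem{TZ} J. Toth and S. Zelditch, \emph{Quantum ergodic restriction theorems: manifolds without boundary}, Geom. Funct. Anal. 23 (2013).
\bibitem{Young} M. Young, \emph{The quantum unique ergodicity conjecture for thin sets}, Adv. Math. 286 (2016).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
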